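\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\gk}{\kappa}
\newcommand{\gep}{\varepsilon}
\newcommand{\dist}{\mathsf d}
\newcommand{\cu}{\mathsf c}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{The optimal width of the tube for the Swiss cheese large deviations}
\author{Claude}
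\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition the simple random walk on $\Z^d$, $d\ge3$, to visit at most $bn$ sites in $n$ steps, where $b$ is below the escape probability. Erhard and Poisat showed, for almost every $b$ in a certain interval, that the occupation measure of a skeleton of the path lies with high probability in any fixed neighbourhood of the optimal profile. We find the exact order of the distance to that profile, for the full occupation measure and the range, in every dimension $d\ge3$ and for every $b$. It is $n^{-1/6}$ in dimension three, $n^{-1/4}\sqrt{\log n}$ in dimension four and $n^{-1/d}$ in higher dimensions, and larger distances obey a Gaussian tail bound. The proof also refines the large deviation estimate of van den Berg, Bolthausen and den Hollander and of Phetpradap. In dimension three it gives the probability of the conditioning event up to a bounded factor.
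\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S=(S_t)_{t\ge0}$ be the simple random walk on $\Z^d$, $d\ge3$, started at the origin under $\bP$. Write $R_n=\#\{S_1,\dots,S_n\}$ and let $\gk$ be the probability of never returning to the origin, so that $R_n/n\to\gk$ almost surely. We fix $b\in(0,\gk)$ and ask how closely the walk conditioned on $\{R_n\le bn\}$ follows its optimal profile. Throughout,
\[
N=n^{1/d},\qquad M=n^{1-2/d},\qquad \langle x\rangle=1+|x|.
\]
The constants $c,C>0$ depend only on $d$ and $b$, and $n$ is assumed large.

\subsection{Moderate deviations of the range}
The cost of the conditioning was found by van den Berg, Bolthausen and den Hollander~\cite{BBH} for the Wiener sausage, and by Phetpradap~\cite{Ph} for the walk:
\beq\label{eq:LD}
\log\bP(R_n\le bn)=-\tfrac1dI(b)M+o(M).
\eeq
Here $I=I(b)$ is the infimum of $\frac12\|\nabla\psi\|_2^2$ over all $\psi\in H^1(\R^d)$ with $\|\psi\|_2=1$ and $\int(1-e^{-\gk\psi^2})\le b$. In the \emph{Swiss cheese} picture of~\cite{BBH}, the walk folds on scale $N$. Near the point $Nx$ it spends a time $\psi^2(x)$ per site and covers a fraction $1-e^{-\gk\psi^2(x)}$ of the sites.

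\subsection{The minimizer}
When $d\ge5$ and $b$ is close to $\gk$, minimizing sequences lose mass~\cite[Theorem~5]{BBH}. We therefore put $\Psi(s)=\gk s^2-1+e^{-\gk s^2}$ and use the relaxed formula
\beq\label{eq:var}
I(b)=\inf\Big\{\tfrac12\|\nabla\psi\|_2^2:\ \psi\in H^1(\R^d),\ \psi\ge0,\ \|\psi\|_2\le1,\ \int\Psi(\psi)\ge\gk-b\Big\}.
\eeq
The two infima agree, because missing mass can be added to $\psi^2$ as a very flat bump. Erhard and Poisat~\cite[Theorem~1.4]{EP} proved uniqueness of the minimizer for almost every $b\in(0,\gk)$ if $d=3$, and for almost every $b\in(0,2\gk/d)$ if $d\ge4$. Our preliminary step removes these restrictions.

\begin{theorem}[Uniqueness and non-degeneracy]\label{thm:1}
For all $d\ge3$ and $b\in(0,\gk)$, the minimizers of~\eqref{eq:var} are the translates of a single smooth, positive, radially decreasing function $\phi$. This function is non-degenerate, in the sense of~\eqref{eq:coer} and~\eqref{eq:nondeg} below.
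\end{theorem}

We write $W=1-e^{-\gk\phi^2}$.

\subsection{Tube property}
The rescaled occupation measure and the rescaled range are
\[
L_n=\frac1n\sum_{0\le t<n}\delta_{S_t/N},\qquad \Lambda_n=\frac1n\sum_{x\in\{S_1,\dots,S_n\}}\delta_{x/N}.
\]
We measure distances in the uniformly local Kantorovich norm
\[
\|\nu\|_*=\sup\{\nu(f):\ f\text{ is $1$-Lipschitz and supported in a ball of radius }1\},
\]
which ignores evanescent mass. Identifying densities with measures, set
\[
\dist_n(z)=\|L_n-\phi^2(\cdot-z)\|_*+\|\Lambda_n-W(\cdot-z)\|_*,\qquad \dist_n=\inf_{z\in\R^d}\dist_n(z).
\]
Finally, define
\[
w=w_n=\begin{cases}n^{-1/6}&d=3,\\ n^{-1/4}\sqrt{\log n}&d=4,\\ n^{-1/d}&d\ge5,\end{cases}
\qquad\qquad
\tau=Mw^2=\begin{cases}1&d=3,\\ \log n&d=4,\\ n^{1-4/d}&d\ge5.\end{cases}
\]
Here is our main result.

\begin{theorem}[Optimal tube property]\label{thm:2}
Let $d\ge3$ and $b\in(0,\gk)$. There are $c,C>0$ such that, for all large $n$,
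\beq\label{eq:up}
\bP(\dist_n>\lambda\mid R_n\le bn)\le\exp\big(-c\lambda^2n^{1-2/d}\big)\qquad\text{for all }\lambda\ge Cw_n.
\eeq
Moreover,
\beq\label{eq:low}
\lim_{a\downarrow0}\ \limsup_{n\to\infty}\ \bP(\dist_n\le aw_n\mid R_n\le bn)=0.
\eeq
In particular, $\bE[\dist_n\mid R_n\le bn]\asymp w_n$.
\end{theorem}

The tube property of~\cite[Theorem~1.6]{EP} concerns a fixed neighbourhood, a skeleton of the path, and the values of $b$ mentioned above. It gives no rate. The proof of Theorem~\ref{thm:2} also sharpens~\eqref{eq:LD}.

\begin{theorem}[Refined asymptotics]\label{thm:3}
Let $b\in(0,\gk)$. If $d=3$, then
\[
\bP(R_n\le bn)\asymp n^{1/3}\exp\big(-\tfrac13I(b)\,n^{1/3}\big).
\]
If $d\ge4$, then $\log\bP(R_n\le bn)=-\frac1dI(b)\,n^{1-2/d}+O(\tau)$.
\end{theorem}

\begin{remark}
The width $w_n$ is the order of the Wasserstein distance between the uniform measure on the torus and the occupation measure of an unconditioned Brownian motion run for time $M$; see~\cite{HMT}. We determine orders of magnitude only, and do not prove a limit law for $\dist_n/w_n$.
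\end{remark}

Our starting point is a result of~\cite{EP}, which we now recall. The Mukherjee--Varadhan space $\tilde{\mathcal X}$ \cite{MV} consists of the countable collections $\xi=\{\alpha_i\}$ of measures on $\R^d$, each taken modulo shifts, with total mass at most one. It is compact for the topology generated by the maps $\xi\mapsto\sum_i\int f\,d\alpha_i^{\otimes k}$, $k\ge2$. Here $f$ is continuous, translation invariant, and vanishes as two of its arguments move apart. Put $\tilde J(\xi)=\frac12\sum_i\|\nabla\psi_i\|_2^2$ if $\alpha_i=\psi_i^2\,dx$ with $0\le\psi_i\in H^1$ for all $i$, and $\tilde J(\xi)=\infty$ otherwise. Let $\tilde{\mathcal D}$ be the set where $\tilde J<\infty$ and $\sum_i\int\Psi(\psi_i)\ge\gk-b$. Let $L_{n,\gep}$ be the empirical measure of the skeleton, that is of the points $S_t/N$ with $t<n$ a multiple of $\lfloor\gep N^2\rfloor$.

\begin{proposition}[{Erhard--Poisat \cite[Propositions 1.9 and 4.11]{EP}}]\label{pr:EP}
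The sets $\tilde{\mathcal D}\cap\{\tilde J\le K\}$ are compact. For every closed $F\subseteq\tilde{\mathcal X}$,
\[
\limsup_{\gep\to0}\limsup_{n\to\infty}M^{-1}\log\bP(R_n\le bn,\ L_{n,\gep}\in F)\le-\tfrac1d\inf_{F\cap\tilde{\mathcal D}}\tilde J.
\]
\end{proposition}

We end with some context. Folding of the conditioned walk was established by Asselah and Schapira~\cite{AS}. Tilted walks and their relation to random interlacements are studied in~\cite{Sz,CN,Bou}. For the walk penalized by its range, quantitative shape theorems rest on the stability of the Faber--Krahn inequality~\cite{BC}. Our scheme is that of Laplace's method around a non-degenerate manifold of minimizers, as in Bolthausen~\cite{Bo}. The difficulty is that the range is far from a smooth functional of $L_n$. We handle it by turning relative entropy into a drift, an idea of F\"ollmer~\cite{Fo}, and by following one approximate martingale per site. The lower bound for $d=4$ adapts the multiscale construction of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}.

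Theorem~\ref{thm:1} is proved in Section~\ref{sec:var}. In Section~\ref{sec:tube} we deduce Theorems~\ref{thm:2} and~\ref{thm:3} from Proposition~\ref{pr:key}, which is proved in Section~\ref{sec:key}. Three technical proofs are deferred to the appendix.

\section{Proof of Theorem~\ref{thm:1}: Uniqueness and non-degeneracy}\label{sec:var}

\noindent\textbf{Step 1.} \emph{The Euler--Lagrange equation.}
By Proposition~\ref{pr:EP}, $\tilde J$ has a minimizer on $\tilde{\mathcal D}$. Any minimizer saturates the constraint, since otherwise it could be multiplied by a constant smaller than one. It also has only one non-zero component. Indeed, replacing overlapping representatives $\psi_i$ by $(\sum\psi_i^2)^{1/2}$ does not increase $\tilde J$ and strictly increases $\sum\int\Psi$, as in~\cite[Section~3]{EP}. So the minimizers of $\tilde J$ on $\tilde{\mathcal D}$ are those of~\eqref{eq:var}.

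By rearrangement there is a radial non-increasing minimizer $\phi$. The gradients of the two constraints are multiples of $\phi$ and $W\phi$, which are linearly independent. The Kuhn--Tucker conditions give $\omega,\beta\ge0$ with
\beq\label{eq:EL}
\tfrac1{2d}\Delta\phi=V\phi,\qquad V:=\omega-\beta\gk W,\qquad \omega(1-\|\phi\|_2^2)=0,\qquad\int\Psi(\phi)=\gk-b.
\eeq
Since $\int V\phi^2=-I/d<0$, we have $\omega<\beta\gk$. By elliptic regularity and Harnack's inequality, $\phi$ is smooth and positive, and
\beq\label{eq:harnack}
|D^k\phi|\le C_k\phi\qquad\text{for all }k.
\eeq
The radial equation gives $\phi'(r)<0$ for $r>0$. If $\omega>0$, it gives $\phi'/\phi\to-\sqrt{2d\omega}$ at infinity. If $\omega=0$, then $-\Delta\phi$ is positive and integrable, so $\phi\asymp\langle x\rangle^{2-d}$. As $\phi\in L^2$, this case forces $d\ge5$.

Let $\cH$ be the completion of $C_c^\infty$ for the norm $\|v\|_\cH^2=\|\nabla v\|_2^2+\omega\|v\|_2^2$.

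\medskip\noindent\textbf{Step 2.} \emph{Uniqueness for given multipliers.}
Put $F(s)=\beta\Psi(s)-\omega s^2$ and $f=d\cdot F'$, so that $\Delta\phi+f(\phi)=0$. We claim that this equation has no other positive radial solution in $H^1$.

Serrin and Tang~\cite[Theorem~1]{ST} proved that there is at most one positive radial solution vanishing at infinity provided that, for some $s_0>0$, one has $f\le0$ on $(0,s_0]$, $f>0$ on $(s_0,\infty)$, and $sf'/f$ is non-increasing on $(s_0,\infty)$. As observed in~\cite{EP}, this applies when $0<\omega<\beta\gk$. Indeed, $sf'/f=1+2\beta\gk/\vartheta(\gk s^2)$, where
\beq\label{eq:theta}
\vartheta(u):=(\beta\gk-\omega)\frac{e^u-1}u-\frac\omega u\quad\text{is strictly increasing.}
\eeq
The case $\omega=0$ is treated in Appendix~\ref{app:ode}.

\medskip\noindent\textbf{Step 3.} \emph{Uniqueness of the minimizer.}
Berestycki and Lions showed that the minimum of $\|\nabla\psi\|_2$ over $\psi\in\cH$ with $\int F(\psi)=1$ is attained by a positive radial non-increasing function, and that a dilate of this function solves $\Delta\psi+f(\psi)=0$. See \cite[Theorem~2]{BL} for $\omega>0$, and \cite[Theorem~4 and its proof]{BL} for $\omega=0$, $d\ge5$. In the latter case, the bounds $\psi\le C|x|^{1-d/2}$ and $-\Delta\psi\le C\psi^3$ bootstrap to $\psi\le C|x|^{2-d}$, so $\psi\in H^1$. By Step~2 the dilate is $\phi$. Scaling now yields
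\beq\label{eq:BL}
\|\nabla\psi\|_2^2\ge\|\nabla\phi\|_2^2\Big(\int F(\psi)\Big/\int F(\phi)\Big)^{1-2/d}\qquad\text{whenever }\int F(\psi)>0.
\eeq

Let $\psi$ be another radial minimizer of~\eqref{eq:var}. Then $\|\nabla\psi\|_2=\|\nabla\phi\|_2$, and $\int F(\psi)\ge\int F(\phi)$ by~\eqref{eq:EL}. Hence $\int F(\psi)=\int F(\phi)$ and $\psi$ is extremal in~\eqref{eq:BL}. It therefore solves the same equation as $\phi$, and $\psi=\phi$.

A general minimizer has rearrangement $\phi$ and achieves equality in the P\'olya--Szeg\H o inequality. Since $\nabla\phi\ne0$ almost everywhere, it is a translate of $\phi$ by the theorem of Brothers and Ziemer~\cite{BZ}.

\medskip\noindent\textbf{Step 4.} \emph{Non-degeneracy.}
Define
\[
q(v)=\int\Big(\tfrac1{2d}|\nabla v|^2+Vv^2\Big),\qquad q_1(v)=2\beta\gk^2\int e^{-\gk\phi^2}\phi^2v^2.
\]
We claim that there is $\gamma_0\in(0,1)$ such that, for all $v\in\cH$,
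\begin{align}
\|v\|_\cH^2&\le Cq(v)+C\Big(\int V\phi v\Big)^2,\label{eq:coer}\\
q_1(v)&\le(1-\gamma_0)q(v)+C\Big(\int V\phi v\Big)^2+C\Big|\int\phi v\nabla W\Big|^2.\label{eq:nondeg}
\end{align}
The forms $\int Wv^2$ and $q_1$ are compact on $\cH$, because their weights are in $L^{d/2}$. The identity $q(\phi g)=\frac1{2d}\int\phi^2|\nabla g|^2$ shows that $q\ge0$, with kernel $\R\phi$. This proves~\eqref{eq:coer}. By compactness, \eqref{eq:nondeg} follows if $q(v)>q_1(v)$ for all $v\ne0$ orthogonal to $V\phi$ and $\phi\nabla W$.

The second-order condition in~\eqref{eq:BL} says that $q-q_1\ge0$ on $(V\phi)^\perp$. Let $\mathsf L$ be the operator of $q-q_1$, and let $v\perp V\phi$ satisfy $q(v)=q_1(v)$. Then $\mathsf Lv=aV\phi$ for some $a\in\R$. We have $\mathsf L(x\cdot\nabla\phi)=-2V\phi$ and $\int V\phi\,x\cdot\nabla\phi=\frac{d-2}{4d}\|\nabla\phi\|_2^2\neq0$. Testing against $x\cdot\nabla\phi$ thus gives $a=0$, that is $\mathsf Lv=0$.

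The rest is a classical oscillation argument; compare~\cite{CGNT}. Decompose $v$ into spherical harmonics. In degree one, $-\phi'$ is a positive solution of the radial equation. Hence the non-radial part of $v$ is a combination of the $\partial_k\phi$, and it vanishes if $v\perp\phi\nabla W$.

Now let $v$ be radial. If $v$ had two bounded nodal domains, a non-zero combination of its restrictions to them would be orthogonal to $V\phi$ and null for $q-q_1$. By the above it would be a compactly supported element of $\ker\mathsf L$, which is impossible. So $v$ changes sign at most once. But $v$ is orthogonal to $V\phi$ and to $\mathsf L\phi=-2\beta\gk^2\phi^3e^{-\gk\phi^2}$. The ratio of these two functions is a multiple of $\vartheta(\gk\phi^2)$, hence strictly monotone in $r$. Some non-zero combination of them thus has the sign of $v$ everywhere, and $v=0$.\qed

\section{Proof of Theorems~\ref{thm:2} and~\ref{thm:3}: Tube property}\label{sec:tube}

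\subsection{The tilted walk}
For $f$ on $\R^d$ write $f_N(y)=f(y/N)$, $y\in\Z^d$. For functions on $\Z^d$ write $\nu(f)=\sum\nu f$ and $\nu(U)=\sum_U\nu$. Their norms refer to counting measure. Let $P$ be the transition matrix of $S$, and set
\[
Q(y,z)=P(y,z)\frac{\phi_N(z)}{P\phi_N(y)},\qquad\rho=\phi_N\,P\phi_N,\qquad\pi=\rho/\rho(\Z^d).
\]
The kernel $Q$ is reversible with respect to $\pi$. Let $\Q$ be the law of the stationary chain $(S_0,\dots,S_n)$, and let $Q_y$ be the law of the chain started at $y$. Put $\ell(x)=\#\{t<n:S_t=x\}$ and $\mathcal V_t(x)=\ind\{x\notin\{S_0,\dots,S_t\}\}$. We need three functionals of the path:
\begin{align*}
Y&=\beta\gk M\Big(\int W\phi^2-L_n(W)\Big)=ML_n(V)+MI/d,\\
B&=\log\frac{\phi(0)}{\phi_N(S_0)}+\log\frac{\phi(0)}{\phi_N(S_n)}\ \ge0,\\
T&=N^{-2}\sum_{x}\big[\mathcal V_n-e^{-\gk\rho}+\gk e^{-\gk\rho}(\ell-\rho)\big](x).
\end{align*}
By~\eqref{eq:EL} and~\eqref{eq:harnack}, $\log(P\phi_N/\phi_N)=N^{-2}V_N+O(N^{-4})$. Since $nN^{-4}\le\tau$, every nearest-neighbour path $S$, with any starting point, satisfies
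\beq\label{eq:RN}
(2d)^{-n}=n\,\Q(S)\exp\big(-MI/d+Y+B+O(\tau)\big).
\eeq
Replacing the deterministic sums in $N^2T$ by integrals costs $O(nN^{-2})$. As $b=\int W+\gk(1-\|\phi\|_2^2)$, we get
\beq\label{eq:YT}
Y=\beta N^{-2}(R_n-bn)+\beta T+O(\tau).
\eeq
Thus $Y$ is the linear part of the range, and $T$ is the remainder.

Call a path \emph{centred} if $|L_n(\nabla W)|\le d\|D^2W\|_\infty w$. For $j\in\Z$ and a non-empty set of paths $\cA\subseteq\{j\le Y<j+1\}$, define
\beq\label{eq:cost}
h=\log_+\frac{M^{-1/2}}{\Q(\cA)},\qquad H=h+\frac{j^2}M+\tau.
\eeq

\begin{proposition}\label{pr:key}
There are $\gamma,\delta>0$ with the following property. Let $j\le\delta M$, $i\ge0$ and $\emptyset\ne\cA\subseteq\{j\le Y<j+1,\ B\ge i\}$. Then
\begin{enumerate}
\item[(i)] $i\le\frac34h+C\tau$.
\end{enumerate}
If moreover $H\le\delta M$, there is a probability measure $\mu$ on $\cA$ such that:
\begin{enumerate}
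\item[(ii)] $|\bE_\mu T|\le CH$ and $\bE_\mu\dist_n(0)\le C\sqrt{H/M}$;
\item[(iii)] if all paths of $\cA$ are centred, then $i+\beta\bE_\mu T\le(1-\gamma)h+Cj^2/M+C\tau$;
\item[(iv)] if $d\le4$, $H\le K\tau$ and $n\ge n_0(K)$, then $\bE_\mu\dist_n\ge c_Kw$, where $c_K>0$.
\end{enumerate}
\end{proposition}

We also need local estimates on $Y$, which are proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
{\rm(a)} Let $d=3$. Then $\Q(j\le Y<j+1)\le C\min(M^{-1/2},e^{-cj^2/M})$. Moreover, for $|y|\le KN$, $t\ge1$ and $x\in\R$,
\[
Q_y\Big(N^{-2}\sum_{s<t}V_N(S_s)\in[x,x+1]\Big)\le C_KN/\sqrt t.
\]
{\rm(b)} Let $d\ge3$. For every large $K$ and $n\ge n_0(K)$, there is an integer $j\in[-3K\tau,-K\tau]$ with $\Q(j\le Y<j+1)\ge M^{-1/2}e^{-C\tau}$, where $C$ does not depend on $K$.
\end{lemma}

Finally, we need a crude localization.

\begin{lemma}\label{lem:apriori}
For every $a>0$ there is $c_a>0$ such that
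\[
\bP\Big(R_n\le bn,\ \sup_zL_n(W(\cdot-z))\le\int W\phi^2-a\Big)\le e^{-(I/d+c_a)M}.
\]
\end{lemma}

\begin{proof}
The map $\Upsilon_k(\xi)=\sum_i\int(W*\alpha_i)^k$ is continuous on $\tilde{\mathcal X}$ for $k\ge2$. Also $\Upsilon_k(\{\phi^2\})^{1/k}\to\|W*\phi^2\|_\infty\ge\int W\phi^2$. So, for $k$ large, the closed set $F=\{\Upsilon_k\le\|W\|_1(\int W\phi^2-a/2)^{k-1}\}$ does not contain $\{\phi^2\}$. By Section~\ref{sec:var} and compactness, $\inf_{F\cap\tilde{\mathcal D}}\tilde J>I$.

On the event in the statement, either $L_{n,\gep}\in F$ or $\|W*(L_n-L_{n,\gep})\|_\infty>a/2$. Up to $o(1)$, this norm is at most $C$ times the average of $\min(1,\text{diameter}/N)$ over the blocks of the skeleton. These are about $M/\gep$ independent variables of mean $O(\sqrt\gep)$. By Hoeffding's inequality, the second case has probability at most $e^{-ca^2M/\gep}$ for small $\gep$. Proposition~\ref{pr:EP} handles the first case.
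\end{proof}

\subsection{Conclusion}
Set $Z_n=w^{-d}M^{-1/2}e^{-MI/d}$.

\medskip\noindent\textbf{Step 1.} \emph{Lower bound.}
Take $j$ from Lemma~\ref{lem:local}(b), so that $j^2/M=o(\tau)$. Inside $\{j\le Y<j+1\}$, consider the subsets where $R_n>bn$ and where $\dist_n(0)>Kw$. On the first, $\beta T\le-(K-C)\tau$ by~\eqref{eq:YT}. By (ii), each of the two subsets is empty or has $h\ge cK\tau$. For a large fixed $K$, removing them leaves a set of $\Q$-probability at least $\frac12M^{-1/2}e^{-C\tau}$.

Since $\phi$ is strictly radially decreasing,
\beq\label{eq:shift}
\|\phi^2(\cdot-z)-\phi^2\|_*\ge c\min(|z|,1).
\eeq
So the remaining set contains at most $C(Nw)^d$ translates of any given path. Summing~\eqref{eq:RN} over it gives
\beq\label{eq:Zlow}
\bP(R_n\le bn)\ge Z_ne^{-C\tau}.
\eeq

\medskip\noindent\textbf{Step 2.} \emph{Upper bound.}
Let $\mathcal C$ be a translation invariant set of paths, and let $\delta_1>0$ be much smaller than $\gamma$ and $\delta$. For integers $i\ge0$ and $j\le\delta_1M$, let $\cA_{ij}$ be the set of centred paths of $\mathcal C$ with $R_n\le bn$, $\lfloor B\rfloor=i$ and $\lfloor Y\rfloor=j$. If this set is not empty, we claim that
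\beq\label{eq:gain}
i+j_+\le(1-c)h+C\tau.
\eeq
For $j\le h/8$ this follows from (i). Otherwise $H\le\delta M$. Then (iii) and~\eqref{eq:YT} give $i+j\le(1-\gamma)h+C\delta_1j+C\tau$, and~\eqref{eq:gain} follows again.

We have $\Q(\cA_{ij})\le M^{-1/2}e^{-h+C\tau}$. For $d=3$ this uses Lemma~\ref{lem:local}(a), and for $d\ge4$ it uses $\log M\le\tau$. Since $|j|\le CM$, \eqref{eq:gain} yields
\beq\label{eq:cell}
e^{i+j}\,\Q(\cA_{ij})\le M^{-1/2}\exp\big(-c(i+|j|)-cH+C\tau\big).
\eeq

Take a path of $\mathcal C$ with $R_n\le bn$, outside the event of Lemma~\ref{lem:apriori} for $a=\delta_1/(2\beta\gk)$. Let $z_*$ maximize $z\mapsto L_n(W(\cdot-z))$. As $Nw\ge1$, at least $c(Nw)^d$ lattice translations bring $z_*$ within distance $d\cdot w$ of the origin. The translated paths are centred and satisfy $Y\le\delta_1M$. Hence, if every non-empty $\cA_{ij}$ has $H\ge H_0$, then \eqref{eq:RN} and~\eqref{eq:cell} give
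\beq\label{eq:Zup}
\bP(R_n\le bn,\ \mathcal C)\le Z_ne^{C\tau-cH_0}+e^{-(I/d+c)M}.
\eeq

\medskip\noindent\textbf{Step 3.} \emph{The theorems.}
With $\mathcal C$ the set of all paths and $H_0=0$, we get $\bP(R_n\le bn)=Z_ne^{O(\tau)}$. This is Theorem~\ref{thm:3}, since $w^{-3}M^{-1/2}=n^{1/3}$ for $d=3$.

As $\dist_n$ is bounded, it suffices to prove~\eqref{eq:up} for bounded $\lambda$. For $\mathcal C=\{\dist_n>\lambda\}$, (ii) allows $H_0=c\lambda^2M$, and we divide~\eqref{eq:Zup} by~\eqref{eq:Zlow}.

For $d\le4$ and $\mathcal C=\{\dist_n<c_Kw\}$, (iv) allows $H_0=K\tau$. Letting $K\to\infty$ gives~\eqref{eq:low}. For $d\ge5$, the test function $\min(\mathrm{dist}(x,N^{-1}\Z^d),(1-|x-z|)_+)$ shows that $\dist_n(z)\ge c/N=cw$ for every path and every $z$.\qed

\section{Proof of Proposition~\ref{pr:key}: Second-order estimate for the range}\label{sec:key}

In Sections~\ref{sec:ent}--\ref{sec:concl} we work with $h=-\log\Q(\cA)$, and with the corresponding $H$, instead of~\eqref{eq:cost}. The two definitions differ by at most $\frac12\log M\le\log n$. This is harmless if $d\ge4$, and Section~\ref{sec:d3} deals with $d=3$.

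We fix a small $\gep>0$. Constants $C$ do not depend on $\gep$, while constants $C_\gep$ may. The number $\delta$ is chosen small in terms of $\gep$. We take $\mu=\Q(\cdot\mid\cA)$ and write $\bE$ for $\bE_\mu$.

\subsection{Entropy and linear statistics}\label{sec:ent}
Since $Y\le\delta M+1$, we have $L_n(W)\ge\frac12\int W\phi^2$. So all paths of $\cA$ visit the ball $\cB_0=\cB(0,K_0N)$, where $K_0$ is a large constant. In particular they stay within distance $2n$ of the origin.

For $J=[t_0,t_1]$, let $\Ent_J$ be the relative entropy of $\mu$ with respect to $\Q$ on $\sigma(S_t,t\in J)$. Thus $\Ent_{[0,n]}=h$. Set
\[
h_J^\circ=\Ent_J-\tfrac12\Ent_{\{t_0\}}-\tfrac12\Ent_{\{t_1\}}.
\]

\begin{lemma}\label{lem:end}
We have $i\le\frac23h+C\tau$ and $h^\circ_{[0,n]}\le h-(1-\gep)i+C_\gep\tau$.
\end{lemma}

\begin{proof}
If $\omega=0$, then $B\le C\log n\le C\tau$ on $\cA$, and there is nothing to prove.

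Let $\omega>0$ and $\Phi=(\phi(0)/\phi_N)^{3/2}$. A Taylor expansion shows that $N^2(Q\Phi-\Phi)/\Phi$ equals $(-\frac32V+\frac3{8d}|\nabla\log\phi|^2)_N+O(1/N)$. The function in brackets tends to $-\frac34\omega$ at infinity. So, for $K_0$ large,
\beq\label{eq:lyap}
Q\Phi\le(1-cN^{-2})\Phi+CN^{-2}\ind_{\cB_0}.
\eeq
Hence $\sup_tQ^t\Phi\le C$ on $\cB_0$. Also $\pi(\Phi)\le C$. The Markov property at the hitting time of $\cB_0$ gives $e^{3i/2}\Q(\cA)\le C$, which is the first claim.

Next, $\pi(\phi_N^{-2(1-\gep)})\le C_\gep$. The entropy inequality therefore gives
\beq\label{eq:entend}
\tfrac12\Ent_{\{t\}}\ge(1-\gep)\,\bE\log\big(\phi(0)/\phi_N(S_t)\big)-C_\gep,
\eeq
and the second claim follows.
\end{proof}

Let $\bar\ell(y)=\bE\,\#\{t_0\le t<t_1:S_t=y\}$. Let $F_J$ be the function on $\R^d$ that is multilinear on the cells of $N^{-1}\Z^d$ and satisfies $(F_J)_N=(\bar\ell/\rho)^{1/2}$. Put $\psi_J=\phi F_J$. The next lemma is a finite-time form of the Donsker--Varadhan bound.

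\begin{lemma}\label{lem:DV}
We have $h_J^\circ\ge0$ and $Mq(\psi_J)\le(1+C/N)\big(1+\sqrt{h_J^\circ}\big)^2$.
\end{lemma}

\begin{proof}
Let $\nu(y,z)$ be the mean number of steps from $y$ to $z$ during $J$, and let $\bar\ell'(z)=\sum_y\nu(y,z)$. Put $p(y,z)=\bar\ell(y)Q(y,z)$ and $p'(y,z)=\bar\ell'(z)Q(z,y)$. The chain rule and convexity give $\Ent_J-\Ent_{\{t_0\}}\ge\sum\nu\log(\nu/p)$. By reversibility, $\Ent_J-\Ent_{\{t_1\}}\ge\sum\nu\log(\nu/p')$. As $\nu$, $p$ and $p'$ have the same mass,
\[
h_J^\circ\ge\sum\nu\log\frac\nu{\sqrt{pp'}}\ge\sum\big(\nu-\sqrt{pp'}\big)=\tfrac12\sum\big(\sqrt p-\sqrt{p'}\big)^2.
\]
Since $\|\bar\ell-\bar\ell'\|_1\le2$, replacing $\bar\ell'$ by $\bar\ell$ changes the square root of the right side by at most $1$. That side then becomes
\[
\frac1{2d}\sum_{\{y,z\}\text{ edge}}\phi_N(y)\phi_N(z)\big(F_J(y/N)-F_J(z/N)\big)^2.
\]
Each partial derivative of $F_J$ is a convex combination of difference quotients along edges. By Jensen's inequality, this sum is thus at least $(1-C/N)\frac M{2d}\int\phi^2|\nabla F_J|^2=(1-C/N)Mq(\psi_J)$.
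\end{proof}

For $f:\Z^d\to[-1,1]$ put $\lambda_f=(n^{-1}\sum|f|)^{2/d}$. If $\omega>0$, replace $\lambda_f$ by $\min(\lambda_f,1)$. We identify sets with their indicators.

\begin{lemma}\label{lem:lin}
The function $v=\psi_{[0,n]}-\phi$ satisfies $\|v\|_\cH^2\le CH/M$. For every $f$ as above there is a random variable $\Theta_f\ge0$, with $\mu(\Theta_f>H+s)\le2e^{-s}$ for all $s\ge0$, such that
\beq\label{eq:lin}
|(\ell-\rho)(f)|\le C\sqrt{\rho(|f|)\lambda_fN^2\Theta_f}+C\lambda_fN^2\Theta_f.
\eeq
In particular,
\beq\label{eq:crowd}
\ell(U)\ge2\rho(U)\quad\Longrightarrow\quad\ell(U)\le C\lambda_UN^2\Theta_U.
\eeq
\end{lemma}

\begin{proof}
Write $\psi_{[0,n]}=s\phi+v'$, with any $s\in\R$. Then
\beq\label{eq:mean}
\bE\ell-s^2\rho=(\rho/\phi_N^2)\,(2s\phi v'+v'^2)_N.
\eeq
As $v'/\phi$ is multilinear on cells, $n^{-1}\sum|v'_N|^p\asymp\int|v'|^p$. The H\"older and Sobolev inequalities give $\sum|f|(v'_N)^2\le Cn\lambda_f\|v'\|_\cH^2$.

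First choose $s$ with $v'\perp V\phi$, and let $x=\sqrt{H/M}$. By~\eqref{eq:coer} and Lemma~\ref{lem:DV}, $\|v'\|_\cH\le Cx$. Test~\eqref{eq:mean} against $V_N$. We have $\bE L_n(V)=-I/d+O(x)$ and $\rho(V_N)/n=-I/d+O(N^{-2})$, so $|s^2-1|\le C(x+|s|x+x^2)$. If $s<0$, then $v'\ge|s|\phi$ and hence $|s|\le Cx$. In all cases $|s-1|\le Cx$, which bounds $v$.

Now~\eqref{eq:mean} with $s=1$ bounds $|\bE(\ell-\rho)(f)|$ by the right side of~\eqref{eq:lin}, with $H$ in place of $\Theta_f$. Apply this bound to the sets $\cA\cap\{\pm(\ell-\rho)(f)\ge y\}$. If such a set has $\mu$-probability $e^{-s}$, its value of $H$ is $H+s$. This gives the tail estimate.
\end{proof}

\subsection{The smoothed local time}
Let $L=\gep N$ and
\[
\bar g(z)=\langle z\rangle^{2-d}\ind_{|z|\le L},\qquad k(z)=\langle z\rangle^{1-d}\ind_{|z|\le L}.
\]
We shall use that $\|\bar g\|_2\le CNw$, $\|k\|_2\le C$, $\bar g\le CLk$ and $k*k\le C\langle\cdot\rangle^{2-d}$. The following local Green function is built in Appendix~\ref{app:green}. On the lattice, $\nabla$ is the discrete gradient.

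\begin{lemma}\label{lem:green}
There are kernels $G(y,x)$ and $a(y,x)$, vanishing for $|x-y|>L/2$, with $(1-Q)G(\cdot,x)=\delta_x-a(\cdot,x)$ and
\[
|G|\le C\bar g(x-y),\quad|\nabla_yG|\le Ck(x-y),\quad|a|+L|\nabla_xa|\le CL^{-d}.
\]
Moreover $\gk_x:=1/G(x,x)=\gk+O(w^2)$.
\end{lemma}

Put $A_t(x)=\sum_{s<t}a(S_s,x)$ and $A=A_n$. Invariance of $\rho$ gives $\rho a=\rho$, so $A-\rho=(\ell-\rho)a$. Define $\|F\|_+^2=\|F\|_2^2+N^2\|\nabla F\|_2^2$.

\begin{lemma}\label{lem:L2}
We have $\bE\|A-\rho\|_+^2\le C_\gep N^2H$. For every $U\subseteq\Z^d$,
\[
N^{-2}\,\bE\sum_U(A-\rho)^2\le C_\gep\big(\rho(U)/n+\sqrt\delta\big)H+C_\gep\tau.
\]
\end{lemma}

\begin{proof}
It suffices to prove the second bound for $Z=(\ell-\rho)a'$, where $a'$ is any kernel with $|a'|\le n^{-1}\ind_{|x-y|\le N}$. Tile $\Z^d$ by cubes $\cu$ of side $\lceil N\rceil$. Put $m_\cu=\ell(\cu)/N^2$ if $\ell(\cu)\ge2\rho(\cu)$, and $m_\cu=0$ otherwise.

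By~\eqref{eq:harnack}, $|Z(x)|\le C\rho(x)+M^{-1}\sum m_\cu$, where the sum runs over the boundedly many cubes near $x$. By~\eqref{eq:lin}, $\bE\min(|Z(x)|,\rho(x))^2\le C\rho(x)H/M$. Therefore
\[
N^{-2}\,\bE\sum_UZ^2\le C\rho(U)H/n+CM^{-1}\bE\sum_\cu m_\cu^2.
\]
It remains to show that $\bE\sum m_\cu^2\le CM(\sqrt\delta H+\tau)$.

\emph{Case $\omega>0$.} By~\eqref{eq:crowd}, $\bE m_\cu^2\le CH^2$. As $\phi$ decays exponentially, the complement $U_0$ of some $C\log^d(M/H)$ cubes has $\rho(U_0)\le N^2H$. By~\eqref{eq:lin}, $\bE\,\ell(U_0)^2\le CN^4H^2$. The total is at most $CH^2\log^d(M/H)\le C\sqrt\delta MH$.

\emph{Case $\omega=0$.} Here $d\ge5$. As $\sum m_\cu\le M$, the cubes with $m_\cu\le\tau$ contribute at most $M\tau$. There are at most $M/\tau=N^2$ other cubes. Order their values as $m_1\ge m_2\ge\cdots$. By a union bound, there is $\Theta$ with $\bE\Theta^2\le CH^2$ such that $\Theta_{U'}\le\Theta+Cl\log n$ for every $l$ and every union $U'$ of $l$ cubes meeting $\cB(0,2n)$. Then~\eqref{eq:crowd} gives
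\[
m_l\le Cl^{2/d-1}\Theta+Cl^{2/d}\log n.
\]
The last term is at most $CN^{4/d}\log n\le\tau/2$, and can be absorbed on the left. Hence $\sum m_l^2\le C\Theta^2\sum l^{4/d-2}\le C\Theta^2$.
\end{proof}

Let $r(y)$ be the largest $r\in\{2,4,8,\dots\}$ such that the average of $\ell$ over $\cB(y,r)$ is at least $2\|\rho\|_\infty+2$. Put $r(y)=1$ if there is none. By Lemma~\ref{lem:lin} and a union bound over polynomially many sites and radii, the event
\beq\label{eq:good}
\|A-\rho\|_\infty\le\gep,\qquad\sup_yr(y)^{d-2}\le C(H+\log n)
\eeq
has $\mu$-probability at least $1/2$. \emph{We replace $\cA$ by its intersection with this event}, and $\mu$ accordingly. This changes $h$ by at most $\log2$. From now on, $r(y)\le C\delta^{1/(d-2)}N\le L$, and $\ell(\cB(y,R))\le CR^d$ for all $R\ge r(y)$. In particular $|A_t(x)|\le C$ for all $t$ and $x$.

\subsection{Martingales and drift}\label{sec:mart}
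Let $D_t(x)=G(S_{t+1},x)-QG(S_t,x)$, so that $|D_t(x)|\le Ck(x-S_t)$. Put $\eta_t=\mathcal V_te^{\gk A_t}-1$, which is bounded. We claim that
\begin{align}
(\ell-A)(x)&=\sum_{s<n}D_s(x)+G(S_0,x)-G(S_n,x),\label{eq:ellA}\\
\eta_t(x)&=-\gk_x\sum_{s<t}(1+\eta_s(x))D_s(x)+\mathcal E_t(x),\label{eq:eta}
\end{align}
where
\beq\label{eq:err}
|\mathcal E_t(x)|\le C\bar g(x-S_0)+C\bar g(x-S_t)+\frac{C_\gep}n\sum_{s<n}\big(\bar g(x-S_s)+w^2\ind_{|x-S_s|\le L}\big).
\eeq
In particular $\|\mathcal E_t\|_1\le C_\gep N^2\tau$.

The first identity is a telescoping sum. For the second, fix $x$ and put $a_t=a(S_t,x)$ and $X_t=(1+\eta_t)(1-\gk_xG(S_t,x))$. The last factor vanishes when the walk is at $x$. Hence $X_0=1-\gk_xG(S_0,x)$ and $X_{t+1}=(1+\eta_t)e^{\gk a_t}(1-\gk_xG(S_{t+1},x))$. If $1+\eta_t\ne0$, then $S_t\ne x$, and so $G(S_{t+1},x)-G(S_t,x)=D_t+a_t$. Thus
\[
X_{t+1}-X_t=(1+\eta_t)\big[-\gk_xD_t+(e^{\gk a_t}-1)(1-\gk_xG(S_{t+1},x))-\gk_xa_t\big].
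\]
The last two terms in the bracket add up to $O(|a_t|(\bar g(x-S_t)+w^2))$, which proves the claim.

Let $u_t$ be the $\ell^1$ distance between $Q(S_t,\cdot)$ and the $\mu$-law of $S_{t+1}$ given the past. Set
\[
\mathsf u^2=\sum_{t<n}u_t^2,\qquad\mathsf r^2=\sum_{t<n}r(S_t)^2.
\]
By Pinsker's inequality and the chain rule, $\bE\mathsf u^2\le2h$. Consider an increment which, given the past, is a function of $S_{t+1}$ that is bounded by $\varkappa$ and has mean zero under $Q(S_t,\cdot)$. We call it a \emph{$Q$-increment of size $\varkappa$}. Under $\mu$, it is the sum of a martingale increment bounded by $2\varkappa$ and a drift bounded by $\varkappa u_t$.

For $\alpha\in\{d-2,d-1\}$ let $k_{\alpha,r}(z)=(|z|+r)^{-\alpha}\ind_{|z|\le3L}$. For every $z$ and $R$,
\beq\label{eq:count}
\#\{t:|z-S_t|+r(z)\le R\}+\#\{t:|z-S_t|+r(S_t)\le R\}\le CR^d.
\eeq
For the second set, note that if it contains $t$, then $\cB(z,R)\subseteq\cB(S_t,2R)$ and $2R\ge r(S_t)$. Summing over dyadic $R$, we get
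\beq\label{eq:schur}
\sum_tk_{\alpha,r(z)}(z-S_t)+\sum_tk_{\alpha,r(S_t)}(z-S_t)\le CL^{d-\alpha}.
\eeq

\begin{lemma}\label{lem:family}
For $y\in\Z^d$ and dyadic $r\le L$, let $X^{y,r}$ be a process started at $0$ whose step at time $s$ is a $Q$-increment of size $Ck_{\alpha,r}(y-S_s)$. Then
\[
\max_t|X_t^{y,r(y)}|\le\|k_{\alpha,r(y)}\|_2\,U(y)+U'(y),\qquad U'(y)=C\sum_sk_{\alpha,r(y)}(y-S_s)u_s,
\]
where $\sum_tU'(S_t)^2\le CL^{2(d-\alpha)}\mathsf u^2$ and, for each $r$,
\[
\bE\sum_tU(S_t)^4\,\ind\{r(S_t)=r,\ U(S_t)^4>r\}\le Cnr^{-3}.
\]
\end{lemma}

\begin{proof}
The term $U'$ bounds the drift, and its estimate is Schur's test with~\eqref{eq:schur}.

Let $\|k_{\alpha,r(y)}\|_2U(y)$ be the maximal modulus of the $\mu$-martingale part. For fixed $y$ and $r$, stop this martingale just before the predictable sum $\sum_sk_{\alpha,r}(y-S_s)^2$ exceeds $C\|k_{\alpha,r}\|_2^2$. By~\eqref{eq:count}, it is never stopped on $\{r(y)=r\}$. Burkholder's inequality gives, for $p\ge2$,
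\[
\sum_y\bE[U(y)^p;\,r(y)=r]\le C_p\|k_{\alpha,r}\|_2^{-2}\sum_y\bE\sum_sk_{\alpha,r}(y-S_s)^2=C_pn.
\]
Since $\ell(y)\le Cr(y)^d$, the claim follows with $p=4d+16$.
\end{proof}

\begin{lemma}\label{lem:r}
For each dyadic $r$, $\bE\,\#\{t:r(S_t)=r\}\le Cnr^{-3}+CL^2h$. Hence $\bE\mathsf r^2\le Cn+CL^4h$.
\end{lemma}

\begin{proof}
We may assume that $r$ is larger than a constant. Let $X^{y,r}_t$ be the average of $\sum_{s<t}D_s$ over $\cB(y,r)$. Lemma~\ref{lem:family} applies with $\alpha=d-1$, and $\|k_{d-1,r}\|_2^2\le C/r$. If $r(y)=r$, the average of $\ell-A$ over $\cB(y,r)$ is at least $1$, by~\eqref{eq:good}. Then $X_n^{y,r}\ge1/2$ by~\eqref{eq:ellA}. So either $U(y)^4>r$ or $U'(y)\ge1/4$, and Lemma~\ref{lem:family} bounds the number of times of each kind.
\end{proof}

\begin{lemma}\label{lem:pair}
There is a random variable $\mathsf m$ with $\bE\mathsf m^2\le CN^2\tau$ such that, for $\zeta\in\{\ell-A,\eta_n\}$ and simultaneously for all $F$,
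\[
|\zeta(F)|\le C_\gep N^2\tau\|F\|_\infty+\mathsf m\|F\|_++C\mathsf u\big(L\|F\|_2+\mathsf r\|F\|_\infty\big).
\]
\end{lemma}

\begin{proof}
We use~\eqref{eq:ellA} and~\eqref{eq:eta}. The boundary terms and $\mathcal E_n$ give the first term.

The norm dual to $\|\cdot\|_+$ is Hilbertian. Its square at $m$ is at most $CN^{-2}\sum|m(x)m(x')|\langle x-x'\rangle^{2-d}$. For $|m|\le Ck(\cdot-y)$, this is at most $Cw^2$. So the dual norm of the $\mu$-martingale part has second moment at most $Cnw^2=CN^2\tau$.

The drift is at most $C\sum_tu_t(k*|F|)(S_t)$, and
\[
(k*|F|)(y)\le Cr(y)\|F\|_\infty+C(k_{d-1,r(y)}*|F|)(y).
\]
We conclude by the Cauchy--Schwarz inequality and Schur's test, using~\eqref{eq:schur} and $\|k_{d-1,r}\|_1\le CL$.
\end{proof}

\subsection{The quadratic term}
Put $\cN^2=N^{-2}\sum e^{-\gk\rho}(A-\rho)^2$. The non-degeneracy of $\phi$ enters through the next lemma.

\begin{lemma}\label{lem:quad}
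We have $\bE\cN^2\le CH+C_\gep\tau$. If the paths of $\cA$ are centred, then
\beq\label{eq:quad}
\tfrac12\beta\gk^2\,\bE\cN^2\le(1-\gamma_0)(h-i)+C\gep H+Cj^2/M+C_\gep\tau.
\eeq
\end{lemma}

\begin{proof}
Let $\gep',K>0$. Rellich's theorem, applied to multilinear interpolations, provides a finite set $\mathcal X$ of functions $f\in C_c^\infty$ with $\int e^{\gk\phi^2}f^2\le1$ such that, for large $n$ and all $Z$,
\[
\|e^{-\gk\rho/2}Z\|_2\le n^{-1/2}\max_{f\in\mathcal X}Z(f_N)+\gep'\|Z\|_++\|Z\ind_{|x|>KN}\|_2.
\]
Take $Z=A-\rho$. Choose $\gep'$, $K$ and then $\delta$ in terms of $\gep$, so that Lemma~\ref{lem:L2} bounds the second moments of the last two terms by $N^2(\gep^2H+C_\gep\tau)$. Decreasing $\delta$, we also have $\mathsf r\|f\|_\infty\le L\sqrt n$ for all $f\in\mathcal X$. Lemma~\ref{lem:pair} then allows us to replace $A$ by $\ell$:
\beq\label{eq:NX}
\cN\le X+\cN',\qquad X=\frac{\sqrt M}n\max_{f\in\mathcal X}|(\ell-\rho)(f_N)|,\qquad\bE\cN'^2\le C\gep^2H+C_\gep\tau.
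\eeq

Let $v$ be as in Lemma~\ref{lem:lin}. If $f$ belongs to $\mathcal X$, or is $V$ or a component of $\nabla W$, then~\eqref{eq:mean} gives
\beq\label{eq:first}
\Big|n^{-1}\bE(\ell-\rho)(f_N)-2\int f\phi v\Big|\le C_\gep\big(\|v\|_\cH/N+\|v\|_\cH^2\big)\le C_\gep H/M.
\eeq
For $f\in\mathcal X$, the Cauchy--Schwarz inequality gives $2\beta\gk^2(\int f\phi v)^2\le q_1(v)$. Hence
\beq\label{eq:meanf}
\tfrac12\beta\gk^2\frac M{n^2}\big(\bE(\ell-\rho)(f_N)\big)^2\le Mq_1(v)+\gep H+C_\gep H^2/M.
\eeq
In general $Mq_1(v)\le CH$.

In the centred case, \eqref{eq:first} shows that $\int V\phi v$ and $\int\phi v\nabla W$ are $O(|j|/M+w+C_\gep H/M)$. Since $q(v)=q(\psi_{[0,n]})$, Lemmas~\ref{lem:end} and~\ref{lem:DV} give
\beq\label{eq:qv}
Mq(v)\le h-i+C\gep H+C_\gep\tau.
\eeq
By~\eqref{eq:nondeg}, the left side of~\eqref{eq:meanf} is then at most the right side of~\eqref{eq:quad}, plus $C_\gep H^2/M$.

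These bounds on the mean do not use the assumption $H\le\delta M$. So they apply to each set $\cA\cap\{\pm(\ell-\rho)(f_N)\ge y\}$, with $h$ and $H$ increased by $s$ if that set has $\mu$-probability $e^{-s}$. Consequently, outside an event of probability $2|\mathcal X|e^{-s}$, the variable $\frac12\beta\gk^2X^2$ obeys the same bounds with $h+s$ and $H+s$. We integrate over $s$, use $C_\gep H/M\le\gep$, and conclude with~\eqref{eq:NX}.
\end{proof}

\subsection{Conclusion: proof of (i)--(iii)}\label{sec:concl}
Part (i) is contained in Lemma~\ref{lem:end}. Since $\mathcal V_n=e^{-\gk A}(1+\eta_n)$, we have $T=T_1+T_2+T_3$. Here, with $F=e^{-\gk A}-e^{-\gk\rho}$,
\begin{gather*}
N^2T_1=\sum\big[F+\gk e^{-\gk\rho}(A-\rho)\big],\qquad N^2T_2=\eta_n(F),\\
N^2T_3=\sum e^{-\gk\rho}\big[\eta_n+\gk(\ell-A)\big].
\end{gather*}
By~\eqref{eq:good}, $0\le T_1\le\frac12(1+C\gep)\gk^2\cN^2$.

Next, $\|F\|_\infty\le C$, $\|F\|_2\le CN\cN$ and $\|F\|_+\le C\|A-\rho\|_+$. Lemmas~\ref{lem:L2}, \ref{lem:r}, \ref{lem:pair} and~\ref{lem:quad} give
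\[
\bE|T_2|\le C\gep H+C_\gep\sqrt{\tau H}+C_\gep\tau\le C\gep H+C_\gep\tau.
\]

For $T_3$, the terms linear in $D_t$ cancel between~\eqref{eq:ellA} and~\eqref{eq:eta}, leaving
\[
N^2T_3=-\sum_t\sum_x\gk_xe^{-\gk\rho(x)}\eta_t(x)D_t(x)+O(C_\gep N^2\tau).
\]
Only the drift contributes to the mean. So $|\bE T_3|\le N^{-2}\,\bE\sum_tu_t\Gamma_t+C_\gep\tau$, where
\[
\Gamma_t=\max_{|e|=1}\Big|\sum_x\gk_xe^{-\gk\rho(x)}\eta_t(x)\big(G(S_t+e,x)-G(S_t,x)\big)\Big|.
\]
Write $y=S_t$ and $r=r(y)$. The sites with $|x-y|\le r$ contribute at most $Cr$. For the other sites we insert~\eqref{eq:eta}, and use
\beq\label{eq:kk}
\sum_{|x-y|>r}k(x-y)k(x-z)\le Ck_{d-2,r}(y-z).
\eeq

Consider first $\mathcal E_t$. The first two terms of~\eqref{eq:err} contribute at most $C\|k\|_2\|\bar g\|_2\le CNw$. By $\bar g\le CLk$, \eqref{eq:kk} and~\eqref{eq:schur}, the sum in~\eqref{eq:err} contributes at most $C_\gep(L^3/n+Lw^2)\le C_\gep Nw$. By~\eqref{eq:kk}, the rest is, for each $e$, a family as in Lemma~\ref{lem:family} with $\alpha=d-2$. Thus
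\beq\label{eq:Gamma}
\Gamma_t\le Cr(S_t)+C_\gep Nw\,(1+U(S_t))+U'(S_t).
\eeq
By Lemmas~\ref{lem:family} and~\ref{lem:r},
\[
\bE\sum_tU(S_t)^2\le Cn+\bE\sum_tr(S_t)^{1/2}\le Cn+CL^{5/2}h.
\]
As $(Nw)^2\le N$ and $n(Nw)^2=N^4\tau$, we obtain $\bE\sum_t\Gamma_t^2\le CL^4h+C_\gep N^4\tau$. By the Cauchy--Schwarz inequality, $|\bE T_3|\le C\gep H+C_\gep\tau$.

Together with Lemma~\ref{lem:quad}, this proves $|\bE T|\le C_\gep H$. In the centred case it gives
\[
i+\beta\bE T\le(1-\gamma_0)h+\gamma_0i+C\gep H+Cj^2/M+C_\gep\tau.
\]
Since $i\le\frac23h+C\tau$, part (iii) follows once $\gep$ is fixed small enough.

It remains to bound $\dist_n(0)$. Up to $O(1/N)$, we may replace $\phi^2$ and $W$ by the rescaled lattice measures with weights $\rho/n$ and $(1-e^{-\gk\rho})/n$. Write
\[
\ell-\rho=(A-\rho)+(\ell-A),\qquad\mathcal V_n-e^{-\gk\rho}=F+e^{-\gk A}\eta_n.
\]
The terms $A-\rho$ and $F$ contribute at most $C\cN/\sqrt M$. If $f$ is a test function for $\|\cdot\|_*$, then $f_N$ and $f_Ne^{-\gk A}$ are bounded and have $\|\cdot\|_+\le C_\gep\sqrt n$. By Lemma~\ref{lem:pair}, the other two terms contribute at most $C_\gep(\tau/M+\mathsf m/\sqrt n+\mathsf u/\sqrt M)$. Hence $\bE\dist_n(0)\le C_\gep\sqrt{H/M}$, which completes (ii).

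\subsection{Removing the logarithm in dimension three}\label{sec:d3}
Let $d=3$, so that $\omega>0$, $M=N$ and $\tau=1$. From now on $h$ and $H$ are those of~\eqref{eq:cost}. For a set with $-\log\Q(\cA)\ge\log^2n$, the two definitions agree up to a factor $1+o(1)$, and all the estimates above remain valid. This remark also covers the subsets used in the proofs of Lemmas~\ref{lem:lin} and~\ref{lem:quad}, whenever they are that small.

So assume $\Q(\cA)\ge e^{-\log^2n}$. By Lemma~\ref{lem:local}(a), $j^2/M\le C\log^2n$. Then~\eqref{eq:good} gives $r(y)\le C\log^2n$ for all $y$. We may also assume that the paths of $\cA$ visit $\cB_0$ in every time interval of length $N^2\log^3n$. Indeed, by~\eqref{eq:lyap} this fails with $\Q$-probability at most $Cne^{-c\log^3n}$.

The idea is that fixing $\lfloor Y\rfloor$ costs entropy $\frac12\log M$ only near the end of the path.

\medskip\noindent\textbf{Step 1.} \emph{Entropy of an initial segment.}
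Let $M^{-1/2}\le\theta\le1$ and $t\le(1-\theta)n$. We claim that
\beq\label{eq:anti}
\bE_\Q[\Phi(S_n)\ind_\cA\mid S_0,\dots,S_t]\le C(\theta M)^{-1/2}.
\eeq
Use the Markov property at the first visit to $\cB_0$ after $t$. Then decompose according to the integer $l\le\log^3n$ such that the last visit to $\cB_0$ falls in $(n-(l+1)N^2,n-lN^2]$. The sum $N^{-2}\sum V_N(S_s)$ up to the start of this interval must lie within $C(l+1)$ of a prescribed value. By Lemma~\ref{lem:local}(a), this has probability at most $C(l+1)(\theta M)^{-1/2}$. By~\eqref{eq:lyap}, the rest of the path, weighted by $\Phi(S_n)$, contributes at most $Ce^{-cl}$. Summing over $l$ proves~\eqref{eq:anti}.

Consequently, for $0\le p\le\frac32$, the density of $\mu$ with respect to $\Q$ on $\sigma(S_0,\dots,S_t)$ is at most
\[
C\theta^{-1/2}e^{h-pi}\big(\phi(0)/\phi_N(S_0)\big)^p.
\]
Integrating this bound for $p=\frac32$ and $\theta=1$ gives $i\le\frac23h+C$, hence (i). Taking $p=0$, and then $p=1-\gep$ with~\eqref{eq:entend}, we get
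\beq\label{eq:entheta}
\Ent_{[0,(1-\theta)n]}\le h+C\log(2/\theta),\qquad h^\circ_{[0,(1-\gep^2)n]}\le h-(1-\gep)i+C_\gep.
\eeq
The first bound holds trivially for $\theta<M^{-1/2}$ as well. By time reversal, $\Ent_{[n/2,n]}\le h+C$.

\medskip\noindent\textbf{Step 2.} \emph{Linear statistics.}
Split $[0,n]$ at time $(1-\theta)n$ into $J_1$ and $J_2$, with $\theta\le\frac12$ fixed. Write $\psi_{J_l}=s_l\phi+v_l$ with $v_l\perp V\phi$. By Step~1, Lemma~\ref{lem:DV} and~\eqref{eq:coer}, we have $\|v_l\|_\cH^2\le(CH+C_\theta)/M$. Summing the analogue of~\eqref{eq:mean} over $\Z^d$ shows that $s_1^2=1-\theta+O(\|v_1\|_\cH)$ and $s_2^2=\theta+O(\|v_2\|_\cH)$. Therefore
\[
\bE\ell-\rho=(\rho/\phi_N^2)(2\phi v+v_1^2+v_2^2)_N,\qquad v:=\tfrac12(s_1^2+s_2^2-1)\phi+s_1v_1+s_2v_2,
\]
with $\|v\|_\cH^2\le(CH+C_\theta)/M$.

With $\theta=\frac12$, this gives~\eqref{eq:lin}, and hence Lemma~\ref{lem:L2}, for the new $H$. With $\theta=\gep^2$, we have $q(v)^{1/2}\le q(v_1)^{1/2}+2\gep\,q(v_2)^{1/2}$. By~\eqref{eq:entheta} and Lemma~\ref{lem:DV}, this $v$ satisfies~\eqref{eq:qv}. It also satisfies~\eqref{eq:first} with the bound $C_\gep H/M$. So it can serve in the proof of Lemma~\ref{lem:quad}.

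\medskip\noindent\textbf{Step 3.} \emph{The drift.}
Let $\varpi_t=(n/(n-t))^{1/10}$, and redefine
\[
\mathsf u^2=\sum_tu_t^2/\varpi_t,\qquad\mathsf r^2=\sum_t\varpi_tr(S_t)^2\le Cn\log^4n.
\]
Summing the first bound of~\eqref{eq:entheta} over dyadic $\theta$, with weights $\theta^{1/10}$, gives $\bE\mathsf u^2\le CH$.

Any set of $CR^3$ times has $\varpi$-weight at most $CR^3(N/R)^{3/10}$. So, by~\eqref{eq:count}, the bound~\eqref{eq:schur} holds with the weights $\varpi_t$ inserted, provided $L$ is replaced by $\sqrt\gep N$ on the right. We now apply the Cauchy--Schwarz inequality and Schur's test in $\ell^2(\varpi)$. This gives Lemma~\ref{lem:pair} with $\sqrt\gep N$ in place of $L$. In~\eqref{eq:Gamma} it gives $\sum\varpi_tU'(S_t)^2\le C\gep^2N^4\mathsf u^2$.

The original Lemmas~\ref{lem:family} and~\ref{lem:r} give
\[
\bE\sum_tU(S_t)^4\le Cn+\bE\sum_tr(S_t)\le Cn+CL^2\log^4n\le Cn.
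\]
As $\sum\varpi_t^2\le Cn$, it follows that $\bE\sum\varpi_tU(S_t)^2\le Cn$. Hence $\bE\sum\varpi_t\Gamma_t^2\le C\gep^2N^4H+C_\gep N^4$.

We have now recovered every estimate used in Lemma~\ref{lem:quad} and Section~\ref{sec:concl}, with the errors $C\gep H$ replaced by $C\sqrt\gep H$. This proves (ii) and (iii) for $d=3$.

\subsection{Proof of (iv)}
Let $d\in\{3,4\}$ and $H\le K\tau$. In both dimensions $\bE\sum u_t\le C\sqrt{nH}$. Fix a non-zero $\xi\in C_c^\infty((0,1)^d)$. For a dyadic cube $\cu=x_\cu+[0,s]^d\subseteq[0,\frac14]^d$ with $s\ge N^{-1/10}$, set $\xi_\cu=s^3\xi((\cdot-x_\cu)/s)$ and
\[
m_\cu=M^{-1}\sum_{t<n}\Big(\xi_\cu(S_{t+1}/N)-\bE[\xi_\cu(S_{t+1}/N)\mid S_0,\dots,S_t]\Big).
\]
The increments in this sum are $O(s^2/N)$, and vanish unless $S_t/N\in\cu$. Their conditional variances under $\mu$ and under $Q$ differ by $O(s^4N^{-2}u_t)$. As $s^d\gg\sqrt Kw$, \eqref{eq:lin} and Burkholder's inequality give $\bE m_\cu^2\asymp s^{4+d}/M$ and $\bE m_\cu^4\le C(s^{4+d}/M)^2$. Hence
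\beq\label{eq:mc}
\bE|m_\cu|\asymp(\bE m_\cu^2)^{1/2}\asymp s^{2+d/2}M^{-1/2}.
\eeq

Let $\Xi=\sum\sigma_\cu\xi_\cu$, where the coefficients $\sigma_\cu\in\{0,\pm1\}$ may be random and the sides are at most $s_0$. Let $f$ be defined by $f_N=N^2(1-Q)\Xi_N$, and extend it to $\R^d$ by the same formula. By Taylor's formula, $\|f\|_\infty\le Cs_0$ and $\|\nabla f\|_\infty\le C\|\Xi\|_{C^3}$. Reversibility on each translate of the lattice gives $\int f\phi^2=O(N^{-2})$. Telescoping gives
\[
L_n(f)=\sum\sigma_\cu m_\cu+O\Big(M^{-1}+s_0^2(MN)^{-1}\sum u_t\Big).
\]
If $\dist_n(z)\le\dist_n(0)$, then~\eqref{eq:shift} gives $|\int f\,(\phi^2(\cdot-z)-\phi^2)|\le Cs_0\dist_n(0)$. Using (ii), we conclude that if $\|\Xi\|_{C^3}\le\Lambda$ for a deterministic $\Lambda$, then
\beq\label{eq:test}
C\Lambda\,\bE\dist_n\ge\bE\sum\sigma_\cu m_\cu-Cs_0\sqrt Kw.
\eeq

\emph{Case $d=3$.} Use a single side $s$, and $\sigma_\cu=\operatorname{sign}m_\cu$. Then $\Lambda=C$. By~\eqref{eq:mc}, the right side of~\eqref{eq:test} is at least $(c\sqrt s-Cs\sqrt K)w$. It suffices to take $s$ small in terms of $K$.

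\emph{Case $d=4$.} Use all dyadic sides in $[N^{-1/10},\frac14]$. Their number is $l\asymp\log n$. Go from large cubes to small ones, and let $K_1$ be a large constant. Put $\sigma_\cu=0$ if the sum $\Xi'$ over the larger cubes has $|D^3\Xi'|>K_1\sqrt l$ somewhere on $\cu$. Otherwise put $\sigma_\cu=\operatorname{sign}m_\cu$. Then $\Lambda=CK_1\sqrt l$ is admissible.

Since $D^3\xi_\cu$ has mean zero, $|\int D^3\xi_\cu\cdot D^3\xi_{\cu'}|\le C|\cu|\,s/s'$ for $\cu\subseteq\cu'$ of sides $s$ and $s'$. So $\|D^3\Xi'\|_2^2\le Cl$, whatever the coefficients. Moreover, $D^3\Xi'$ oscillates by at most $C$ on $\cu$. Thus, at each scale, the proportion of discarded cubes is at most $C/K_1^2$.

By~\eqref{eq:mc} and the Cauchy--Schwarz inequality, each scale contributes at least $(c-C/K_1)M^{-1/2}$ to $\bE\sum\sigma_\cu m_\cu$. The total is at least $clM^{-1/2}\asymp\sqrt l\,w$, and~\eqref{eq:test} gives $\bE\dist_n\ge cw$. This completes the proof of Proposition~\ref{pr:key}.\qed

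\appendix
\section{Technical estimates}

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}
\emph{Case $\omega>0$.} We use Nagaev's spectral method~\cite{Na}. Applying~\eqref{eq:coer} to $\phi$ times a multilinear interpolation shows that $Q$ has spectral gap at least $cN^{-2}$. Its spectrum is symmetric, since $\Z^d$ is bipartite. Let $m=2\lceil N^2\rceil$, $\bar V=N^{-2}(V_N-\pi(V_N))$ and $\Sigma_t=\sum_{s<t}\bar V(S_s)$.

Consider the operators $f\mapsto\bE_{Q_\cdot}[e^{z\Sigma_m}f(S_m)]$ on the space $L^2(\pi)$ of one parity class. They are analytic in $z$, with bounds uniform in $n$. At $z=0$ we get a self-adjoint Markov operator with a uniform gap. Analytic perturbation theory gives, uniformly in $n$ and $l\ge1$,
\beq\label{eq:quasi}
\bE_\Q\,e^{z\Sigma_{lm}}=\exp\big(l\chi(z)+O(|z|)\big),\qquad z\in\mathbb C,\ |z|\le c,
\eeq
where $\chi$ and the error term are analytic and bounded, and $\chi(0)=\chi'(0)=0$. The same holds under $Q_y$ for $|y|\le KN$. Indeed $Q^m(y,\cdot)\le C_K\phi_NP^m(y,\cdot)$, so $Q^m(y,\cdot)/\pi$ is bounded in $L^2(\pi)$.

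The asymptotic variance satisfies
\[
\chi''(0)=m\big\langle\bar V,(1+Q)(1-Q)^{-1}\bar V\big\rangle_\pi\ge m\Big(\frac{2\pi(\bar V^2)^2}{\langle\bar V,(1-Q)\bar V\rangle_\pi}-\pi(\bar V^2)\Big)\ge c,
\]
because $\pi(\bar V^2)\asymp N^{-4}$ and the denominator is $O(N^{-6})$.

By~\eqref{eq:quasi} and Esseen's inequality, the distribution function of $\Sigma_{lm}$ is within $C/\sqrt l$ of a Gaussian one with variance $\asymp l$. Also $Y=\Sigma_n+O(\tau)$, and an incomplete block contributes $O(1)$. Together with Chernoff's bound, this proves (a).

For (b), let $x=-2K\tau$ and $l=\lfloor n/m\rfloor$. Tilt by the real $z$ with $l\chi'(z)=x$, so that $|z|\le C|x|/M$. The same Gaussian approximation holds under the tilted law. Undoing the tilt gives
\[
\Q(|\Sigma_n-x|\le C)\ge cM^{-1/2}e^{-Cx^2/M}.
\]
This suffices, as $x^2/M=o(\tau)$.

\emph{Case $\omega=0$.} Here $d\ge5$, so only (b) is needed. Let $\Q'$ be defined like $\Q$, with $\phi e^{\theta W}$ in place of $\phi$. We take $\theta=C_1K\tau/M$ with $C_1$ large. Since $\|\phi\|_2\le1$,
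\[
\bE_{\Q'}L_n(W)\ge\int W\phi^2+c\theta-CN^{-2}.
\]
Hence $\bE_{\Q'}Y\le-3K\tau$, and $\Q'(Y\le-2K\tau)\ge c/M$. Bounding each step separately gives $\bE_\Q(d\Q'/d\Q)^2\le C(1+C\theta^2N^{-2})^n=e^{o(\tau)}$. By the Cauchy--Schwarz inequality, $\Q(Y\le-2K\tau)\ge e^{-C\tau}$.

The process $MI/d+N^{-2}\sum_{s<t}V_N(S_s)$ decreases by small steps and ends at $Y$. Apply the Markov property when it first drops below $-2K\tau$. Since $V\in L^1\cap L^\infty$, the sum $N^{-2}\sum_{s\ge0}|V_N(S_s)|$ has bounded mean for the simple random walk, uniformly in the starting point. Over at most $n$ steps, the density of $Q_y$ with respect to the law of that walk is at least $n^{-C}e^{-C\tau}$, because $V\le0$ and $\phi\asymp\langle x\rangle^{2-d}$. So with probability at least $e^{-C\tau}$ the process decreases by at most $C$ more. This proves (b).\qed

\subsection{Proof of Lemma~\ref{lem:green}}\label{app:green}
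The Green function $g$ of the simple random walk satisfies $g(0)=1/\gk$ and $g(x)=c_d|x|^{2-d}+O(|x|^{-d})$; see~\cite[Theorem~4.3.1]{LL}. Let $g_L(x)=g(x)\chi(x/L)$, where $\chi$ is smooth, equals $1$ near $0$, and is supported in $\{|x|\le1/(4d)\}$. Then $(1-P)g_L=\delta_0-a_0$, with
\[
|g_L|\le C\bar g,\qquad|\nabla g_L|\le Ck,\qquad|a_0|+L|\nabla a_0|\le CL^{-d}.
\]
View $g_L$ and $a_0$ as convolution operators, and $m=1-P\phi_N/\phi_N=O(N^{-2})$ as a multiplication operator. Set
\[
\hat G=\sum_{l=0}^dg_L(mg_L)^l,\qquad\hat a=(mg_L)^{d+1}+a_0\sum_{l=0}^d(mg_L)^l,
\]
so that $(1-P-m)\hat G=1-\hat a$. We have $(1-Q)(f/\phi_N)=((1-P-m)f)/P\phi_N$ for every $f$. Therefore the kernels
\[
G(y,x)=\hat G(y,x)\frac{P\phi_N(x)}{\phi_N(y)},\qquad a(y,x)=\hat a(y,x)\frac{P\phi_N(x)}{P\phi_N(y)}
\]
satisfy the required equation. By~\eqref{eq:harnack}, it is enough to check the bounds for $\hat G$ and $\hat a$.

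Those on $\hat G$ follow from $\bar g*\bar g\le CL^2\bar g$ and $k*\bar g\le CL^2k$ on $\{|z|\le L\}$. On the diagonal, the terms with $l\ge1$ are $O(N^{-2}\|\bar g\|_2^2)=O(w^2)$. The bounds on $\hat a$ follow from Young's inequality, because $\|g_L\|_1\le CL^2$ and $\|g_L\|_{d/(d-1)}+\|\nabla g_L\|_1\le CL$.\qed

\subsection{Uniqueness for the radial equation when $\omega=0$}\label{app:ode}
We follow the comparison method of Erbe--Tang~\cite{ET} and Serrin--Tang~\cite{ST}. Recall that $d\ge5$. Let $\mathcal F=d\beta\Psi$, so that $f=\mathcal F'$, and put $\mathcal K=2d(\mathcal F/f)'-(d-2)$. With $s=\gk u^2$ and $a=1-4/d\in(0,1)$, a computation shows that $\mathcal K(u)$ has the sign of
\[
\varphi(s)=s\sinh s+(2-as)(\cosh s-1)-2s^2.
\]
We have $\varphi(0)=\varphi'(0)=\varphi''(0)=0$ and $\varphi'''(s)/\cosh s=s+(5-as)\tanh s-3a$. The last function is negative at $0$, increasing on $[0,5]$, and positive on $[5,\infty)$. So $\mathcal K$ changes sign exactly once, from negative to positive.

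A positive radial solution $y\in H^1$ is strictly decreasing, with $y\asymp r^{2-d}$ and $|y'|\asymp r^{1-d}$ at infinity. Regard $r$, $p=|y'|$ and $m=r^{d-1}p$ as functions of $u=y(r)$. Set $\Pi=r^d(p^2+2\mathcal F)-2d\,m\mathcal F/f$. Differentiating in $u$,
\[
\Pi'=-m\mathcal K,\qquad(\log m)'=-f/p^2,\qquad(p^2)'=2(d-1)p/r-2f.
\]
Since $\Pi$ vanishes at both ends of $(0,y(0))$, it is positive inside. Also $\Pi/m\to0$ as $u\uparrow y(0)$.

Suppose that $y_1$ and $y_2$ are two solutions with $y_1(0)>y_2(0)=\bar u$. Let $(u_0,\bar u)$ be the maximal interval on which $p_1>p_2$. On this interval $\varrho=m_1/m_2$ increases, and $(\Pi_1-\varrho\Pi_2)'=-\varrho'\Pi_2<0$. Hence $\Pi_1-\varrho\Pi_2\ge\Pi_1(\bar u)>0$ there. This excludes $u_0=0$, because $\Pi_1(0+)=0$.

So $p_1=p_2$ at $u_0$, and $(p_1^2-p_2^2)'(u_0)\ge0$ forces $r_1\le r_2$. But then, at $u_0$,
\[
\Pi_1-\varrho\Pi_2=r_1^{d-1}(p_1^2+2\mathcal F)(r_1-r_2)\le0,
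\]
a contradiction.\qed

\end{document}
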